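# Eulerian numbers, lattice paths and total positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(r,s)$ count permutations with $r$ ascents and $s$ descents. Wang and Yang conjectured that all minors of the Eulerian square $(A(r,s))_{r,s\ge0}$ are positive. We prove this, in every order, for the square $(A(r,s)/(r+s+2)!)$ of exponential coefficients. The proof works with infinitely many parameters and gives a lattice-path interpretation of every minor and a product formula for the initial minors. It also covers type $B$ and Carlitz's $q$-Eulerian numbers. We do not prove the conjecture itself.

## 1. Introduction

Foata and Schützenberger [5] expanded the Eulerian polynomials as
$$A_n(t)=\sum_k 2^kd_{n,k}\,t^k(1+t)^{n-1-2k},$$
where $d_{n,k}$ counts André permutations. Pan and Zeng [11] obtained a $(p,q)$-refinement of this formula. Such expansions explain inequalities among Eulerian numbers with the same $n$. Much less is known when $n$ varies, and the main questions there concern total positivity.

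A matrix is *totally positive* if all its minors are nonnegative, and *strictly* so if they are all positive. Brenti [1] conjectured that the Eulerian triangle is totally positive. Chen, Deb, Dyachenko, Gilmore and Sokal [4] proposed a coefficientwise version, and Mao [9] settled Brenti's conjecture for minors of order at most three.

Let $A(r,s)$ be the number of permutations of $[r+s+1]$ with $s$ descents. Then $A(0,0)=1$ and
$$A(r,s)=(s+1)A(r-1,s)+(r+1)A(r,s-1).\tag{1.1}$$
Here and below, entries with a negative index are zero. Wang and Yang [12] conjectured that $(A(r,s))_{r,s\ge0}$ is strictly totally positive.

Our result falls short of their conjecture. We treat minors of all orders, but only after dividing $A(r,s)$ by $(r+s+2)!$, and this is not a rescaling of rows and columns.

**Definition 1.** For indeterminates $a_0,a_1,\dots$ and $b_0,b_1,\dots$, define $G(r,s)$ by
$$(a_s+b_r)\,G(r,s)=a_s\,G(r-1,s)+b_r\,G(r,s-1)+\delta_{r,0}\delta_{s,0}.\tag{1.2}$$

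**Definition 2.** A *path* is a lattice path in $\mathbb N^2$ with two kinds of steps:

- west steps $(i,j)\to(i-1,j)$, of weight $a_j$;
- north steps $(i,j)\to(i,j+1)$, of weight $b_i$.

For $I=\{r_1<\dots<r_m\}$ and $J=\{s_1<\dots<s_m\}$, let $\mathcal P(I,J)$ be the set of families of $m$ vertex-disjoint paths in which the $k$th path goes from $(r_k,0)$ to $(0,s_k)$. For such a family $P$, let $w(P)$ be the product of its step weights, and let $U(P)$ be the set of lattice points of $[0,r_m]\times[0,s_m]$ that it does not visit.

**Theorem 1.** *For all $I$ and $J$ as above,*
$$\prod_{i=0}^{r_m}\prod_{j=0}^{s_m}(a_j+b_i)\cdot\det\bigl(G(r,s)\bigr)_{r\in I,\,s\in J}
=\sum_{P\in\mathcal P(I,J)}w(P)\prod_{(i,j)\in U(P)}(a_j+b_i).\tag{1.3}$$
*The right-hand side is a nonzero polynomial with nonnegative integer coefficients. In particular, $G$ is strictly totally positive when all $a_j$ and $b_i$ are positive.*

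**Theorem 2.** *For $n\ge0$ and $m\ge1$,*
$$\det\bigl(G(n+i,j)\bigr)_{0\le i,j<m}
=\prod_{j=0}^{m-1}\frac{a_j^{\,n+j}\,b_{n+j}^{\,j}}{\prod_{i=0}^{n+m-1}(a_j+b_i)}.\tag{1.4}$$

We apply Theorem 1 to two classical families. The generalized Eulerian numbers of Carlitz and Scoville [3] are given by $A_{\alpha,\beta}(0,0)=1$ and
$$A_{\alpha,\beta}(r,s)=(s+\beta)A_{\alpha,\beta}(r-1,s)+(r+\alpha)A_{\alpha,\beta}(r,s-1).$$
Thus $A_{1,1}=A$, and the numbers $2^{r+s}A_{1/2,1/2}(r,s)$ are the Eulerian numbers of type $B$.

Carlitz's numbers $A_q(r,s)$ count the permutations of $[r+s+1]$ with $s$ descents by major index [2]. Writing $[n]=1+q+\dots+q^{n-1}$, we have $A_q(0,0)=1$ and
$$A_q(r,s)=[s+1]A_q(r-1,s)+q^s[r+1]A_q(r,s-1).$$
Put $[n]!=[1][2]\cdots[n]$ and $(x)_n=x(x+1)\cdots(x+n-1)$.

**Corollary 1.** *For $\alpha,\beta,q>0$, the matrices*
$$\left(\frac{A(r,s)}{(r+s+2)!}\right),\qquad
\left(\frac{A_{\alpha,\beta}(r,s)}{(\alpha+\beta)_{r+s+1}}\right),\qquad
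\left(\frac{A_q(r,s)}{[r+s+2]!}\right)$$
*are strictly totally positive.*

For the Eulerian square itself we obtain only the following.

**Corollary 2.** *All principal minors of $(A(r,s))$ are positive, and so are all its minors of order two.*

**Remark 1.** The tools below are known, and our contribution is their application to Eulerian squares. The symmetry in Lemma 1 is a form of a lattice-path identity of Morales, Pak and Panova [10]. For positive parameters, $G(r,s)$ is the integral of a product of two densities of sums of exponential variables. This is the decoupling of Friedman's urn used by Kingman and Volkov [8], and with Karlin's theory [7] it gives another route to the nonnegativity of the minors.

## 2. Proof of the main theorems

### 2.1. Reversing one direction

Put $\lambda_i=1/b_i$ and $\mu_j=1/a_j$, and define
$$Z(r,s)=\sum_{\pi}\ \prod_{(i,j)\in\pi}\frac1{\lambda_i+\mu_j},$$
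where $\pi$ runs over the lattice paths from $(0,0)$ to $(r,s)$ with steps $(1,0)$ and $(0,1)$. Removing the last vertex gives
$$(\lambda_r+\mu_s)Z(r,s)=Z(r-1,s)+Z(r,s-1)+\delta_{r,0}\delta_{s,0}.\tag{2.1}$$
Dividing (1.2) by $a_sb_r$ and comparing with (2.1), we find
$$G(r,s)=\lambda_0\cdots\lambda_r\,\mu_0\cdots\mu_s\,Z(r,s).\tag{2.2}$$

Write $[x_0,\dots,x_r]_x$ for the divided difference in the variable $x$. It is symmetric in its nodes.

**Lemma 1.** *We have*
$$Z(r,s)=(-1)^{r+s}\,[\lambda_0,\dots,\lambda_r]_x\,[\mu_0,\dots,\mu_s]_y\,\frac1{x+y}.\tag{2.3}$$
*In particular, $Z(r,s)$ is symmetric in $\lambda_0,\dots,\lambda_r$.*

*Proof.* The Leibniz rule gives
$$[\lambda_0,\dots,\lambda_r]_x(xF)=\lambda_r[\lambda_0,\dots,\lambda_r]_xF+[\lambda_0,\dots,\lambda_{r-1}]_xF,$$
where the last term is absent for $r=0$. Let $D(r,s)$ be the double divided difference in (2.3). Applying both divided differences to $(x+y)\cdot\frac1{x+y}=1$ yields
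$$(\lambda_r+\mu_s)D(r,s)+D(r-1,s)+D(r,s-1)=\delta_{r,0}\delta_{s,0}.$$
Hence $(-1)^{r+s}D(r,s)$ satisfies (2.1), which has a unique solution. ∎

In the definition of $Z$, the indices $r$ and $s$ both belong to the endpoint. The next lemma moves them to opposite ends of the path.

**Lemma 2.** *We have*
$$G(r,s)=\sum_{\pi}\frac{w(\pi)}{\prod_{(i,j)\in\pi}(a_j+b_i)},\tag{2.4}$$
*where $\pi$ runs over the paths of Definition 2 from $(r,0)$ to $(0,s)$.*

*Proof.* By Lemma 1 we may replace each $\lambda_i$ by $\lambda_{r-i}$ in $Z(r,s)$. Reflecting the paths by $(i,j)\mapsto(r-i,j)$, we obtain
$$Z(r,s)=\sum_{\pi}\prod_{(i,j)\in\pi}\frac{a_jb_i}{a_j+b_i},$$
where now $\pi$ goes from $(r,0)$ to $(0,s)$ by west and north steps.

For $0\le j\le s$, the number of vertices of $\pi$ at height $j$ is one more than the number of its west steps at that height. For $0\le i\le r$, the number of its vertices with abscissa $i$ is likewise one more than the number of its north steps there. Therefore
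$$\prod_{(i,j)\in\pi}a_jb_i=a_0\cdots a_s\,b_0\cdots b_r\,w(\pi),$$
and (2.4) follows from (2.2). ∎

### 2.2. Proof of Theorem 1

Give the vertex $(i,j)$ the weight $1/(a_j+b_i)$. By Lemma 2, $G$ is the path matrix of one acyclic network, with sources $(r,0)$ and sinks $(0,s)$.

If $r<r'$ and $s>s'$, every path from $(r,0)$ to $(0,s)$ meets every path from $(r',0)$ to $(0,s')$. So a vertex-disjoint family must join $(r_k,0)$ to $(0,s_k)$ for each $k$. The Lindström–Gessel–Viennot lemma [6] now gives
$$\det\bigl(G(r,s)\bigr)_{r\in I,\,s\in J}=\sum_{P\in\mathcal P(I,J)}\frac{w(P)}{\prod_{(i,j)\in P}(a_j+b_i)}.$$
Each family lies in $[0,r_m]\times[0,s_m]$ and uses each vertex at most once. Clearing denominators proves (1.3).

Finally, $\mathcal P(I,J)$ is nonempty. The paths going north from $(r_k,0)$ to $(r_k,s_k)$ and then west to $(0,s_k)$ are pairwise disjoint. ∎

### 2.3. Proof of Theorem 2

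Put $F_r(y)=\prod_{i=0}^r(1+b_iy)^{-1}$. Since
$$(-1)^r[\lambda_0,\dots,\lambda_r]_x\frac1{x+y}=\prod_{i=0}^r\frac1{\lambda_i+y},$$
equations (2.2) and (2.3) give
$$G(r,s)=(-1)^s\mu_0\cdots\mu_s\,[\mu_0,\dots,\mu_s]_yF_r(y).$$

Let $\Delta=\prod_{0\le i<j<m}(\mu_j-\mu_i)$. The map from the values at $\mu_0,\dots,\mu_{m-1}$ to the successive divided differences is triangular with determinant $1/\Delta$. Hence the determinant in (1.4) equals
$$\frac{(-1)^{\binom m2}}{\Delta}\prod_{j=0}^{m-1}\mu_j^{\,m-j}\cdot\det\bigl(F_{n+i}(\mu_j)\bigr)_{0\le i,j<m}.\tag{2.5}$$

We have $F_{n+i}=F_{n+m-1}\,p_i$, where
$$p_i(y)=\prod_{l=i+1}^{m-1}(1+b_{n+l}y)$$
has degree $m-1-i$. Row reduction to a Vandermonde determinant gives
$$\det\bigl(p_i(\mu_j)\bigr)=(-1)^{\binom m2}\Delta\prod_{l=1}^{m-1}b_{n+l}^{\,l}.$$
Moreover,
$$F_{n+m-1}(\mu_j)=\frac{a_j^{\,n+m}}{\prod_{i=0}^{n+m-1}(a_j+b_i)}.$$
Substituting these two expressions into (2.5) yields (1.4). ∎

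### 2.4. Proof of the corollaries

Take $a_s=s+\beta$ and $b_r=r+\alpha$. Then (1.2) shows that
$$G(r,s)=\frac{A_{\alpha,\beta}(r,s)}{(\alpha+\beta)_{r+s+1}},$$
which is $A(r,s)/(r+s+2)!$ when $\alpha=\beta=1$.

Next take $a_s=q^{-s-1}[s+1]$ and $b_r=[r+1]$. After multiplication by $q^{s+1}$, equation (1.2) reads
$$[r+s+2]\,G(r,s)=[s+1]\,G(r-1,s)+q^{s+1}[r+1]\,G(r,s-1)+q\,\delta_{r,0}\delta_{s,0}.$$
Its solution is
$$G(r,s)=\frac{q^{s+1}A_q(r,s)}{[r+s+2]!}.\tag{2.6}$$
The factor $q^{s+1}$ only rescales columns, so Corollary 1 follows from Theorem 1.

The matrix $(A(r,s))$ is the entrywise product of $(A(r,s)/(r+s+2)!)$ and $((r+s+2)!)$. The first factor is symmetric and strictly totally positive, so its finite principal submatrices are positive definite. The same holds for the second factor, because it is the Gram matrix of the monomials for the measure $x^2e^{-x}\,dx$ on $(0,\infty)$. The Schur product theorem gives the first assertion of Corollary 2.

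Both factors have positive entries and positive minors of order two. Multiplying the corresponding inequalities gives the second assertion. ∎

## 3. Two explicit evaluations

**Theorem 3.** *For $n\ge0$ and $m\ge1$,*
$$\det\left(\frac{A_q(n+i,j)}{[n+i+j+2]!}\right)_{0\le i,j<m}
=q^{\binom{m+1}{3}}\prod_{j=1}^m\frac{[j]^{\,n+j-1}\,[n+j]^{\,j-1}\,[j]!}{[n+m+j]!}.\tag{3.1}$$
*In particular,*
$$\det\left(\frac{A(n+i,j)}{(n+i+j+2)!}\right)_{0\le i,j<m}
=\prod_{j=1}^m\frac{j^{\,n+j-1}\,(n+j)^{\,j-1}\,j!}{(n+m+j)!}.\tag{3.2}$$

*Proof.* In Theorem 2 take $a_{j-1}=q^{-j}[j]$ and $b_{i-1}=[i]$, so that $a_{j-1}+b_{i-1}=q^{-j}[i+j]$. The $j$th factor of (1.4), for $1\le j\le m$, becomes
$$q^{\,j(m-j+1)}\,\frac{[j]^{\,n+j-1}\,[n+j]^{\,j-1}\,[j]!}{[n+m+j]!}.$$
By (2.6) we must divide the product by $q^{1+2+\dots+m}$. Since $\sum_{j=1}^m j(m-j)=\binom{m+1}3$, this proves (3.1). Setting $q=1$ gives (3.2). ∎

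**Example.** For $n=0$ and $m=3$,
$$\det\begin{pmatrix}1/2!&1/3!&1/4!\\ 1/3!&4/4!&11/5!\\ 1/4!&11/5!&66/6!\end{pmatrix}
=\frac1{24}\cdot\frac{8}{120}\cdot\frac{486}{720}=\frac1{1600}.$$

**Remark 2.** The factor $a_s+b_r$ in (1.2) cannot be dropped from Theorem 1, even for nondecreasing parameters. Define $T(0,0)=1$ and
$$T(r,s)=a_sT(r-1,s)+b_rT(r,s-1),$$
and take $a=b=(1,1,1,9,\dots)$. The minor on rows and columns $\{2,3\}$ is
$$\det\begin{pmatrix}6&114\\114&2052\end{pmatrix}=-684.$$
A proof of the Wang–Yang conjecture must therefore use more about the coefficients in (1.1) than their positivity and monotonicity.

## References

1. F. Brenti, The applications of total positivity to combinatorics, and conversely, in *Total Positivity and Its Applications*, Kluwer, 1996.
2. L. Carlitz, A combinatorial property of $q$-Eulerian numbers, *Amer. Math. Monthly* 82 (1975).
3. L. Carlitz and R. Scoville, Generalized Eulerian numbers: combinatorial applications, *J. Reine Angew. Math.* 265 (1974).
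4. X. Chen, B. Deb, A. Dyachenko, T. Gilmore and A. D. Sokal, Coefficientwise total positivity of some matrices defined by linear recurrences, *Sém. Lothar. Combin.* 85B (2021).
5. D. Foata and M.-P. Schützenberger, Nombres d'Euler et permutations alternantes, in *A Survey of Combinatorial Theory*, North-Holland, 1973.
6. I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, *Adv. Math.* 58 (1985).
7. S. Karlin, *Total Positivity*, Stanford University Press, 1968.
8. J. F. C. Kingman and S. E. Volkov, Solution to the OK Corral model via decoupling of Friedman's urn, *J. Theoret. Probab.* 16 (2003).
9. J. Mao, Eulerian triangle is totally positive of order 3, arXiv:2608.29224.
10. A. H. Morales, I. Pak and G. Panova, Hook formulas for skew shapes III. Multivariate and product formulas, *Algebr. Comb.* 2 (2019).
11. Q. Q. Pan and J. Zeng, Brändén's $(p,q)$-Eulerian polynomials, André permutations and continued fractions, arXiv preprint, 2019.
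12. Y. Wang and A. L. B. Yang, Total positivity of Narayana matrices, *Discrete Math.* 341 (2018).
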